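\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tate}{\widehat H}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fpb}{\overline{\mathbb F}_p}

\begin{document}

\title[Removing the Calabi--Yau twist]{$2$-representation finite algebras in positive characteristic are fractionally Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herschend and Iyama showed that $d$-representation finite algebras are twisted fractionally Calabi--Yau, and asked whether the twist can be removed.
We prove that it can for $d=2$ over every perfect field of positive characteristic. More generally, over such a field every twisted fractionally Calabi--Yau algebra of global dimension at most $2$ is fractionally Calabi--Yau.
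Thus the periodicity conjecture, which is false in general, holds for the trivial extensions of algebras of global dimension at most $2$ over these fields.
In characteristic zero we show that a power of the twist is diagonalisable with algebraic eigenvalues, up to an inner automorphism.
\end{abstract}

\section{Introduction}
The $d$-representation finite algebras of \cite{Iya11}, \cite{IO11} play the role of Dynkin quivers in higher Auslander--Reiten theory. They are the algebras of global dimension at most $d$ with a $d$-cluster tilting module.
A basic property of a Dynkin quiver is that some power of the Serre functor of its derived category is a shift. In other words, it is fractionally Calabi--Yau.

Herschend and Iyama \cite{HI11} extended this to connected $d$-representation finite algebras, but only up to a twist: a power of the Serre functor is a shift composed with an algebra automorphism.
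They used this to decide when a tensor product is representation finite in the higher sense, a result which Pasquali \cite{Pas19} recovered in the acyclic case from his theorem on tensor products of $n$-complete algebras.
They also asked whether the twist can always be removed, for these algebras and for all twisted fractionally Calabi--Yau algebras of finite global dimension.

The question has gained weight since then.
Chan, Darp\"o, Iyama and Marczinzik showed that it is equivalent to the periodicity conjecture for trivial extensions of algebras of finite global dimension, and they answered it when the outer automorphism group is finite \cite[Corollary 1.5 and Question 1.6]{CDIM}.
Grant \cite{Gra23} related it to the order of the Nakayama automorphism of the higher preprojective algebra, and the twisted property was recently characterised through higher Auslander algebras in \cite{CIM26}.
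Meanwhile Enomoto \cite{Eno26} has disproved the periodicity conjecture for general self-injective algebras. His algebra depends on a scalar $q$, the twist multiplies by $q$, and any $q$ of infinite order gives a counterexample. This works in every characteristic.

In this paper we answer the question of Herschend and Iyama for algebras of global dimension at most $2$ in positive characteristic.
This covers all connected $2$-representation finite algebras over such fields. Over an algebraically closed field these are the truncated Jacobian algebras of self-injective quivers with potential \cite{HI11b}.
We make no assumption on outer automorphisms, and none on acyclicity, which is now known to fail \cite{Tom25}.
Our answer is not complete. We say nothing new about general algebras of global dimension at least $3$.
In characteristic zero we prove that the twist has no unipotent part and that its eigenvalues are algebraic numbers, but we do not prove that they are roots of unity.

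The idea is to locate the Serre functor as an isolated point of a cohomology jump locus.
For an automorphism $g$ of $A$, let $h(g)$ be the total dimension of the Hochschild cohomology of $A$ with coefficients twisted by $g$. This function jumps at $g=1$, because the unit of $A$ does not survive twisting.
Modulo a suitable prime $p$, an inequality of Smith type compares $h$ at a bimodule with $h$ at its $p$-th tensor power. If the Serre functor is periodic up to a twist $\varphi$, we get a self-map of the jump locus, and the orbit of $1$ bounds the order of $\varphi$.
A unipotent part of $\varphi$ is destroyed by $p$-th powers, so we exclude it by a separate argument with $C_p\times C_p$.
This gives the result in characteristic zero, and we deduce the one in positive characteristic by lifting to the Witt vectors.

Parts of this strategy come from algebraic geometry. Isolated points of jump loci are used in \cite{CKP12} to show that numerically trivial canonical bundles are torsion, and the use of $p$-th powers on jump loci is due to Pink and Roessler \cite{PR04}.
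The Tate isomorphism in Lemma \ref{lem:tate} is a version with coefficients of Kaledin's Cartier isomorphism \cite{Kal17}, and its proof follows Mathew \cite{Mat20}. For $p=2$ such comparisons were studied by Lipshitz and Treumann \cite{LT16}.

Section 2 fixes notation and Section 3 states the results. Section 4 contains the lemmas on jump loci, Tate cohomology and lifting. The proofs are in Section 5. Section 6 gives examples and shows where the method stops.

\section{Notation and conventions}
All fields are perfect. Algebras are unital and finite dimensional unless stated otherwise.
For a $k$-algebra $A$ we write $A^e=A\otimes_kA^{op}$ and $D=\on{Hom}_k(-,k)$. Since $k$ is perfect, $\on{gl.dim}A$ is the projective dimension of the $A^e$-module $A$.
Tensor products over $A$ of complexes of bimodules are derived, and $M^{\otimes r}$ is the $r$-th tensor power over $A$.

For an automorphism $g$ of $A$, let $A_g$ be the bimodule $A$ with right action $x\cdot a=xg(a)$. Then $A_g\otimes_AA_{g'}\cong A_{gg'}$, and $A_g\cong A$ exactly when $g$ is inner.
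If $\on{gl.dim}A<\infty$, the Serre functor of $\mathcal D^b(A)$ is $-\otimes_ADA$, and
\[
\theta=\on{RHom}_{A^e}(A,A^e)
\]
is inverse to $DA$. Both $DA$ and $\theta$ commute with every $A_g$, and
\begin{equation}\label{eq:dual}
\HH^i(A,A_g)\cong \HH_{-i}(A,\theta\otimes_AA_g).
\end{equation}

\begin{defin}
An algebra $A$ of finite global dimension is \emph{twisted fractionally Calabi--Yau} if
\begin{equation}\label{eq:cy}
(DA)^{\otimes l}\cong A_\varphi[m]\quad\text{in }\mathcal D^b(A^e)
\end{equation}
for some $l>0$, $m\in\mathbb Z$ and some automorphism $\varphi$, called a \emph{twist}.
It is \emph{fractionally Calabi--Yau} if one can take $\varphi=\on{id}$.
\end{defin}
This agrees with the definition by functors, see \cite[Proposition 4.3]{HI11} and \cite[Section 2.3]{CDIM}.
We may replace $(l,m,\varphi)$ by $(rl,rm,\varphi^r)$, and we may change $\varphi$ by an inner automorphism.
So $A$ is fractionally Calabi--Yau if and only if $\varphi$ has finite order in $\on{Out}A$.
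For the same reason we can always assume that $\varphi$ fixes each member of a given complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents.

We write $C_p$ for the cyclic group of order $p$, and $\Tate^*(C_p,N)$ for the Tate cohomology of a bounded complex $N$ of $kC_p$-modules.

\section{Main result}

\begin{thm}\label{thm:main}
Let $k$ be a perfect field of positive characteristic, and let $\Lambda$ be a $k$-algebra with $\on{gl.dim}\Lambda\le2$.
If $\Lambda$ is twisted fractionally Calabi--Yau, then it is fractionally Calabi--Yau.
\end{thm}

\begin{cor}\label{cor:rf}
Let $k$ be a perfect field of positive characteristic.
\begin{enumerate}
\item Every connected $2$-representation finite $k$-algebra is fractionally Calabi--Yau, and its trivial extension is periodic.
\item If $\on{gl.dim}\Lambda\le2$ and the trivial extension of $\Lambda$ is twisted periodic, then it is periodic.
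\end{enumerate}
\end{cor}

We derive Theorem \ref{thm:main} from a rigidity statement in characteristic zero.

\begin{thm}\label{thm:zero}
Let $K$ be an algebraically closed field of characteristic zero. Let $A$ be a twisted fractionally Calabi--Yau $K$-algebra with $\on{gl.dim}A\le2$, and let $\varphi$ be a twist fixing $e_1,\dots,e_n$.
Then $\varphi^r=\iota\psi$ for some $r\ge1$ and some automorphisms $\iota,\psi$ fixing $e_1,\dots,e_n$, where $\iota$ is inner and $\psi$ is diagonalisable with eigenvalues algebraic over $\mathbb Q$.
\end{thm}

In particular, the eigenvalues of the twist cannot be free parameters, as they are in \cite{Eno26}.

\begin{cor}\label{cor:qbar}
If Theorem \ref{thm:main} fails over some field of characteristic zero, then it fails over $\overline{\mathbb Q}$.
\end{cor}

\section{Preparation}

\subsection{Jump loci}\label{sec:jump}
Let $A$ be an algebra over an algebraically closed field with $\on{gl.dim}A\le2$. We truncate the bar resolution to
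\[
P=\big(\Omega\to A\otimes_kA\otimes_kA\to A\otimes_kA\big),
\]
where $\Omega$ is the kernel of the second map. This is a projective bimodule resolution of $A$, and every automorphism of $A$ acts on it.
From now on $\theta$ denotes the complex of projective bimodules $\on{Hom}_{A^e}(P,A^e)$. Put
\[
h(g)=\sum_{i=0}^2\dim\HH^i(A,A_g).
\]
These groups are computed by $\on{Hom}_{A^e}(P,A_g)$, so $h(g)\le3(\dim A)^3$.
As $g$ varies in an algebraic group, these complexes form a complex of vector bundles. Hence each $\dim\HH^i(A,A_g)$ is upper semicontinuous in $g$.

\begin{lemma}\label{lem:isolated}
Let an algebraic group $H$ act on $A$, and assume that only finitely many elements of $H$ act by inner automorphisms. Then $1$ is an isolated point of the closed set
\[
Z=\{g\in H\ |\ h(g)\ge h(1)\}.
\]
\end{lemma}

\begin{proof}
Near $1$, none of the three summands of $h(g)$ exceeds its value at $1$. So all three are constant on a neighbourhood of $1$ in $Z$. There the spaces
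\[
\HH^0(A,A_g)=\{z\in A\ |\ az=zg(a)\text{ for all }a\in A\}
\]
form a vector bundle. Choose a local section $z$ with $z(1)=1$. Then $z(g)$ is invertible for $g\in Z$ near $1$, so these $g$ are inner. There are only finitely many of them.
\end{proof}

\subsection{Cyclic tensor powers}
Let $k$ have characteristic $p>0$, and let $M$ be a bounded complex of finitely generated projective $A$-bimodules. The complex
\[
N_p(M)=M^{\otimes p}\otimes_{A^e}A
\]
computes $\HH_*(A,M^{\otimes p})$. The group $C_p$ acts on it through the signed rotation $\rho$ which moves the first factor to the end.

We use the following facts about topological Hochschild homology.
First, $\pi_*\THH(k)=k[\sigma]$ with $|\sigma|=2$ (B\"okstedt's theorem; see \cite{HM97} for perfect fields).
Second, $\THH(A,M)$ is a $\THH(k)$-module, and $\THH(A,M)\otimes_{\THH(k)}k$ is the Hochschild complex of $M$ over $k$.
Third, applying the Tate diagonal to each term of the Hochschild simplicial object gives a natural Frobenius map
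\[
\THH(A,M)\to\THH(A,M^{\otimes p})^{tC_p},
\]
see \cite[Sections III.1--III.3]{NS18}, and \cite[Section 6]{KMN23} for coefficients.
The Tate diagonal is lax symmetric monoidal, so this map is linear over the Frobenius $\THH(k)\to\THH(k)^{tC_p}$.

\begin{lemma}\label{lem:tate}
Assume that $\HH_*(A,M)$ is concentrated in three consecutive degrees and has total dimension $r$.
Then $\Tate^*(C_p,N_p(M))$ is a free $\Tate^*(C_p,k)$-module of rank $r$. In particular
\[
r\le\dim\HH_*(A,M^{\otimes p}).
\]
\end{lemma}

\begin{proof}
Compose the Frobenius map with the map from topological to ordinary Hochschild homology. This gives a natural map of $k^{tC_p}$-modules
\begin{equation}\label{eq:cartier}
\THH(A,M)\otimes_{\THH(k)}k^{tC_p}\to N_p(M)^{tC_p}.
\end{equation}
Both sides are exact in $M$. For the target this holds because the mixed terms in the $p$-th power of a cone are induced from the trivial group, as in \cite[Proposition III.1.1]{NS18}.

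Let $M=A\otimes_kA$. Then $\THH(A,M)\simeq\THH(k)\otimes_kA$ is free on the classes of $a\otimes1$, where $a$ runs through a basis of $A$.
The map \eqref{eq:cartier} sends these classes to the tensors $a\otimes\dots\otimes a$ in $N_p(M)=A\otimes_k\dots\otimes_kA$.
Those tensors form a basis of the Tate cohomology, since $C_p$ permutes the other basic tensors freely.
So \eqref{eq:cartier} is an equivalence for this $M$, and therefore for every perfect $M$.

The graded $k[\sigma]$-module $\pi_*\THH(A,M)$ is finitely generated, so it is a sum of free modules and of modules $k[\sigma]/(\sigma^j)$ with $j\ge1$.
A torsion summand generated in degree $a$ contributes classes of degrees $a$ and $a+2j+1\ge a+3$ to $\HH_*(A,M)$. This is excluded by assumption.
Hence $\THH(A,M)$ is free of rank $r$, and the first claim follows from \eqref{eq:cartier}.

Each group $\Tate^i(C_p,N_p(M))$ now has dimension $r$. For any $kC_p$-module $V$ we have $\dim\Tate^j(C_p,V)\le\dim V$, so the hypercohomology spectral sequence gives the inequality.
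\end{proof}

Next we twist $M$ by an automorphism $u$ of $A$ with $u^p=1$. Suppose that $M$ has a $u$-semilinear automorphism $\tilde u$ with $\tilde u^p=1$. It acts diagonally on $N_p(M)$ and commutes with $\rho$.

\begin{lemma}\label{lem:rotate}
There is an isomorphism $N_p(M\otimes_AA_u)\cong N_p(M)$ which takes the rotation $\rho$ to $\rho\tilde u^{-1}$.
\end{lemma}

\begin{proof}
Identify $M\otimes_AA_u$ with $M$, with the right action twisted by $u$. The map
\[
m_0\otimes m_1\otimes\dots\otimes m_{p-1}\mapsto m_0\otimes\tilde u(m_1)\otimes\dots\otimes\tilde u^{p-1}(m_{p-1})
\]
is balanced between neighbouring factors by semilinearity, and between the last and the first because $u^p=1$. It is bijective.
If we rotate before applying it, each factor receives one power of $\tilde u$ less, modulo $p$.
\end{proof}

\subsection{Complexes over $C_p\times C_p$}
Let $k$ have odd characteristic $p$. Let $E=\langle\rho\rangle\times C$, where $\langle\rho\rangle$ and $C=\langle u\rangle$ have order $p$. For $s\in\Fp$ put $E_s=\langle\rho u^s\rangle$.

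\begin{lemma}\label{lem:group}
Let $N$ be a bounded complex of finite dimensional $kE$-modules. Assume that its homology is concentrated in three consecutive degrees and has total dimension $r_0<p/2$.
Assume also that $\Tate^*(E_s,N)$ is free of rank $r(s)$ over $\Tate^*(E_s,k)$ for each $s$, and that $r(0)=r_0$.
Then $r(s)$ has the same value for all $s\ne0$.
\end{lemma}

\begin{proof}
Call the homology modules $H_0,H_1,H_2$, and let $\kappa_q\in\on{Ext}^2_E(H_q,H_{q+1})$ for $q=0,1$ be the Postnikov classes of $N$.
Since $r(0)=r_0$, the element $\rho$ acts trivially on each $H_q$, and the hypercohomology spectral sequence for $E_0$ degenerates.
Its differential $d_2$ is the product with the $\kappa_q$, so these restrict to zero on $E_0$.
By the K\"unneth formula we can therefore write
\[
\kappa_q=\kappa_q'+\varepsilon\kappa_q'',\qquad \kappa_q'\in\on{Ext}^2_C(H_q,H_{q+1}),\quad\kappa_q''\in\on{Ext}^1_C(H_q,H_{q+1}),
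\]
where $\varepsilon$ generates $H^1(\langle\rho\rangle,k)$.

For $s\ne0$ identify $E_s$ with $C$ by the projection, and let $N_s\in\mathcal D^b(kC)$ be the restriction of $N$. Write $kC=k[[x]]/(x^p)$.
The restriction of $\varepsilon\kappa_q''$ is a Yoneda product of two extensions involving the modules $H_q,H_{q+1},H_{q+1}$.
As $k[[x]]$ is hereditary, both extensions are realised in one $k[[x]]$-module with these three subquotients. This module has dimension less than $p$, so it is a $kC$-module, and the product vanishes.
Thus the Postnikov classes of $N_s$ are $\kappa_0'$ and $\kappa_1'$, whatever the value of $s\neq0$.

Consequently there is one complex $Y$, with homology $H_1$ and $H_2$, such that each $N_s$ sits in a triangle
\[
Y\to N_s\to H_0\xrightarrow{\gamma_s}Y[1],
\]
and any two of the maps $\gamma_s$ differ by a map which factors through a class in $\on{Ext}_C^3(H_0,H_2)$.

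Put $b=(p-1)/2$ and $J=kC/(x^b)$, and let $\Phi^*=\widehat{\on{Ext}}{}^*_C(J,-)$.
We claim that $\Phi^*$ kills every class in $\on{Ext}_C^3(H_0,H_2)$. By periodicity it is enough to treat the class of an extension $0\to H_2\to G\to H_0\to0$.
Here $\dim G\le b$, so $x^bG=0$. Let $J'$ be $J$ or its syzygy $kC/(x^{p-b})$. Then $\on{Hom}_C(J',G)=G$ maps onto $\on{Hom}_C(J',H_0)=H_0$. So all connecting maps for $\Phi^*$ vanish, as claimed.
It follows that $\Phi^*(\gamma_s)$, and hence $\dim\Phi^0(N_s)$, does not depend on $s\ne0$.

Finally, a homogeneous basis of $\Tate^*(C,N_s)$ defines a map in the stable category from a sum of $r(s)$ shifts of $k$ to $N_s$. Its cone has no Tate cohomology, so it is an isomorphism.
Since $\dim\Phi^i(k)=1$ for all $i$, we get $\dim\Phi^0(N_s)=r(s)$.
\end{proof}

\subsection{Lifting to characteristic zero}
Let $k$ be algebraically closed of characteristic $p>0$. Let $W$ be its ring of Witt vectors, and let $K$ be an algebraic closure of the fraction field of $W$.

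\begin{lemma}\label{lem:lift}
Let $\Lambda$ be a basic $k$-algebra with $\on{gl.dim}\Lambda\le2$, satisfying \eqref{eq:cy} with a twist $\varphi$ which fixes $e_1,\dots,e_n$.
Then $\Lambda$, the $e_i$ and $\varphi$ lift to a $W$-algebra $\tilde\Lambda$ which is free of finite rank, idempotents $e_i$ and an automorphism $\tilde\varphi$ fixing them, in such a way that $A=\tilde\Lambda\otimes_WK$ has the following properties:
\begin{enumerate}
\item $\on{gl.dim}A\le2$, and $A$ satisfies \eqref{eq:cy} with twist $\tilde\varphi$;
\item $A$ is basic, and the $e_i$ are primitive in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=S\oplus\mathfrak r$, where $S=\bigoplus ke_i$ and $\mathfrak r$ is the radical.
We lift the $S$-bilinear multiplication of $\mathfrak r$ from $W/p^j$ to $W/p^{j+1}$ successively.
At each step the associator of an arbitrary lift is a $3$-cocycle in the complex $\on{Hom}_{S^e}(\mathfrak r^{\otimes_S\bullet},\mathfrak r)$, which computes $\on{Ext}^*_{\Lambda^e}(\Lambda,\mathfrak r)$.
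Since $\on{Ext}^3$ vanishes, the lift can be corrected to an associative one.
In the limit we obtain $\tilde\Lambda=W^n\oplus\tilde{\mathfrak r}$, with $\tilde{\mathfrak r}$ an ideal.

A minimal projective bimodule resolution of $\tilde\Lambda$ reduces to one of $\Lambda$, so it has length at most $2$.
Let $X=\on{Hom}_W(\tilde\Lambda,W)^{\otimes l}[-m]$. Its derived reduction modulo $p$ is $\Lambda_\varphi$.
Hence $X$ is a bimodule which is free over $W$, and a lift of $1\in\Lambda_\varphi$ generates it freely as a left module.
So $X\cong\tilde\Lambda_{\tilde\varphi}$ for an endomorphism $\tilde\varphi$ lifting $\varphi$, and $\tilde\varphi$ is bijective by Nakayama's lemma.
The idempotents $\tilde\varphi(e_i)$ and $e_i$ agree modulo $p$. After conjugating by a unit congruent to $1$ we may assume that they are equal. This proves (1).

In an algebra of finite global dimension, nilpotent elements are sums of commutators \cite{Len69}. Thus $\dim\Lambda/[\Lambda,\Lambda]=n$, and $\dim A/[A,A]\le n$ by semicontinuity.
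So $A$ has at most $n$ simple modules. The quotient $A\to K^n$ already provides $n$ simple modules of dimension one, and (2) follows.
\end{proof}

\section{Proof of main result}
We first combine the results of Section 4 in characteristic $p$.

\begin{prop}\label{prop:frob}
Let $p$ be odd, and let $B$ be an algebra over $\Fpb$ with $\on{gl.dim}B\le2$ which satisfies \eqref{eq:cy}. Assume that $p-1=cl$ for an integer $c$.
For an automorphism $g$ commuting with $\varphi$, put
\[
F(g)=g^p\varphi^{-c}.
\]
\begin{enumerate}
\item We have $h(g)\le h(F(g))$.
\item Assume that $h(g)=h(F(g))<p/2$. Let $u$ be an automorphism commuting with $g$ such that $u^p=1$. Then $h(gu^s)$ has the same value for all $s\in\Fp^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M_g=\theta\otimes_BB_g$. By \eqref{eq:dual}, $\HH_*(B,M_g)$ lies in three consecutive degrees and has dimension $h(g)$.
Since $\theta^{\otimes(p-1)}\cong B_{\varphi^{-c}}[-cm]$, we have
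\[
M_g^{\otimes p}\cong M_{F(g)}[-cm].
\]
So $N=N_p(M_g)$ has homology in three consecutive degrees, of total dimension $h(F(g))$. Now (1) is the inequality of Lemma \ref{lem:tate}.

For (2), note that $u$ acts semilinearly on $\theta$, and on $B_g$ because it commutes with $g$. Thus $E=C_p\times C_p$ acts on $N$.
By Lemma \ref{lem:rotate}, the restriction of $N$ to $E_{-s}$ is $N_p(M_{gu^s})$.
By Lemma \ref{lem:tate}, its Tate cohomology is free of rank $h(gu^s)$. The assumptions of Lemma \ref{lem:group} hold, and the claim follows.
\end{proof}

Now let $A$ and $\varphi$ be as in Theorem \ref{thm:zero}. We bring $\varphi$ into a convenient form.
After passing to a power, the Zariski closure of $\langle\varphi\rangle$ in $\on{Aut}A$ is connected. It is then a product $T_0\times U_0$, where $T_0$ is a torus and $U_0$ is trivial or isomorphic to $\mathbb G_a$. All its elements fix the $e_i$.

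The inner automorphisms form a closed subgroup $\on{Inn}A$. Choose a subtorus $T\subseteq T_0$ complementary to the identity component of $T_0\cap\on{Inn}A$.
Put $U=1$ if $U_0\subseteq\on{Inn}A$, and $U=U_0$ otherwise. In the second case $U\cap\on{Inn}A=1$, as $K$ has characteristic zero.
The Jordan components of an inner automorphism are inner, so
\[
H=T\times U
\]
contains only finitely many inner automorphisms.
After changing $\varphi$ by an inner automorphism from $T_0\times U_0$, we have
\[
\varphi=tu,\qquad t\in T,\quad u\in U.
\]
If $U\ne1$, then $u=\exp\partial$ for a nilpotent derivation $\partial$, and $U$ consists of the elements $u^s=\exp(s\partial)$.
We must show that $U=1$ and that $\chi(t)$ is algebraic for every character $\chi$ of $T$.

Choose a finitely generated subring $R\subseteq K$ over which the following are defined: the algebra $A$, as a free $R$-module; the action of $H$; the element $\varphi$; the projective resolution $P$; and the isomorphism \eqref{eq:cy}.
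For a geometric point $x$ of $\on{Spec}R$, let $A_x$ be the fibre and let $h_x$ be the corresponding function on $H_x$. Each $A_x$ has global dimension at most $2$ and satisfies \eqref{eq:cy}.
The elements acting by inner automorphisms form a constructible subset of $H_R$ with finite generic fibre. After localising $R$, we may assume that all its fibres are finite.
Then Lemma \ref{lem:isolated} applies to every $A_x$.
Note that $R$ has $\Fpb$-points for all large $p$, and that there are infinitely many primes $p\equiv1\pmod l$.

\begin{lemma}\label{lem:unip}
We have $U=1$.
\end{lemma}

\begin{proof}
Suppose that $U\cong\mathbb G_a$. By Lemma \ref{lem:isolated}, only finitely many $g\in U$ satisfy $h(g)\ge h(1)$. So there is an integer $s_1\ge2$ with $h(u^{s_1})<h(1)$.
After localising $R$ again, we have $h_x(u^{s_1})<h_x(1)$ for every $x$.

Choose a prime $p=cl+1$ with $p>6(\dim A)^3$ and $p>ls_1$, together with an $\Fpb$-point $x$ of $R$. We work in $A_x$, where $u^p=1$.
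Let $s_0\in\Fp$ be the class of $-c$. Then $ls_0=1$, so $s_0\ne0$ and $s_0\ne s_1$ in $\Fp$. For $t'\in T(\Fpb)$ we have
\[
F(t'u^{s_0})=(t')^pt^{-c}u^{s_0}.
\]
The group generated by $t$ is finite of order prime to $p$, so $F$ permutes the finite set $\langle t\rangle u^{s_0}$.
By Proposition \ref{prop:frob}(1), $h_x$ does not decrease along the cycles of this permutation, so it is constant on them.
In particular $g=u^{s_0}$ satisfies $h_x(g)=h_x(F(g))$, and this value is less than $p/2$.

By Proposition \ref{prop:frob}(2), $h_x(u^s)$ has the same value for all $s\in\Fp$ different from $s_0$.
Taking $s=0$ and $s=s_1$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:alg}
For every character $\chi$ of $T$, the element $\chi(t)\in K$ is algebraic over $\mathbb Q$.
\end{lemma}

\begin{proof}
Now $H=T$ and $\varphi=t$. After localising $R$, we may assume that $h_x(1)$ does not depend on $x$. The sets
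\[
Z_x=\{g\in T_x\ |\ h_x(g)\ge h_x(1)\}
\]
are then the fibres of a closed subscheme of $T_R$.
The points which are isolated in their fibre form an open subscheme of it, quasi-finite over $R$. So there is a bound $\beta$, independent of $x$, for the number of isolated points of $Z_x$.

Let $p=cl+1$ be an odd prime, and let $x$ be an $\Fpb$-point of $R$.
The map $F(g)=g^pt(x)^{-c}$ is a homeomorphism of $T(\Fpb)$ for the Zariski topology.
Each $g$ is a periodic point of $F$, since $F$ permutes the finite group generated by $g$ and $t(x)$.
Proposition \ref{prop:frob}(1) therefore gives $h_x\circ F=h_x$.
Hence $F(Z_x)=Z_x$, and $F$ permutes the isolated points of $Z_x$. One of them is $1$, by Lemma \ref{lem:isolated}. It follows that
\[
1=F^{\beta!}(1)=t(x)^{-(p^{\beta!}-1)/l}.
\]
So the element $\chi(t)\in R$ takes only finitely many values on the $\Fpb$-points of $R$.

If $\chi(t)$ were transcendental, it would define a dominant map $\on{Spec}R\to\mathbb A^1_{\mathbb Z}$. By Chevalley's theorem, the image would contain a nonempty open set.
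Then $\chi(t)$ would take infinitely many values on the $\Fpb$-points for every large $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Lemmas \ref{lem:unip} and \ref{lem:alg}, we can take $\psi=t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qbar}]
Take a counterexample, and extend scalars to an algebraically closed field. By the Noether--Deuring theorem it remains a counterexample. So in the notation above $t$ has infinite order.
Let $x$ be a $\overline{\mathbb Q}$-point of $R$. Each $\chi(t(x))$ is a conjugate of the algebraic number $\chi(t)$, so $t(x)$ has infinite order.
Only finitely many elements of $T_x$ are inner, so $t(x)$ has infinite order in $\on{Out}A_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have to show that a tensor power of the invertible bimodule $\Lambda_\varphi$ is isomorphic to $\Lambda$.
By the Noether--Deuring theorem we may assume that $k$ is algebraically closed.
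The claim is Morita invariant and can be checked on each block, so we may assume that $\Lambda$ is basic and connected, and that $\varphi$ fixes $e_1,\dots,e_n$.

Choose $\tilde\Lambda$, $\tilde\varphi$ and $A$ as in Lemma \ref{lem:lift}. By Theorem \ref{thm:zero}, $\tilde\varphi^r=\iota\psi$ on $A$.
The inner automorphism $\iota$ fixes the $e_i$, so it is conjugation by a unit $w\in\bigoplus e_iAe_i$.
Since $A$ is basic and the $e_i$ are primitive, $w\equiv\sum c_ie_i$ modulo the radical, for some $c_i\in K^\times$.
On the radical layers of $e_iAe_j$, the map $\iota$ is the scalar $c_i/c_j$. Hence every eigenvalue of $\tilde\varphi^r$ on $e_iAe_j$ lies in
\begin{equation}\label{eq:eig}
(c_i/c_j)\,\overline{\mathbb Q}^{\times}.
\end{equation}

Let $\mathcal O$ be the integral closure of $W$ in $K$. It is a valuation ring with residue field $k$. The eigenvalues of $\tilde\varphi^r$ are units of $\mathcal O$, since $\tilde\varphi$ is an automorphism of $\tilde\Lambda$.
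Consider the connected graph on $1,\dots,n$ with an edge for each nonzero $e_i\Lambda e_j$, and choose a spanning tree.
For each edge of the tree choose an eigenvalue $\lambda_{ij}$ of $\tilde\varphi^r$ on $e_iAe_j$. There are $c_i'\in\mathcal O^\times$ with $c_i'/c_j'=\lambda_{ij}$ along the tree.
By \eqref{eq:eig}, the ratios $c_i'/c_i$ all agree up to algebraic factors. So \eqref{eq:eig} also holds with $c_i'$ in place of $c_i$.

Let $\iota'$ be conjugation by $\sum c_i'e_i$. Then $\iota'^{-1}\tilde\varphi^r$ is an automorphism of $\tilde\Lambda\otimes_W\mathcal O$ whose eigenvalues are units of $\mathcal O$ and are algebraic over $\mathbb Q$.
Its reduction is an automorphism of $\Lambda$ with eigenvalues in $\Fpb^{\times}$. In characteristic $p$ such a linear map has finite order.
This reduction differs from $\varphi^r$ by an inner automorphism, so $\varphi$ has finite order in $\on{Out}\Lambda$.
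\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rf}]
A connected $2$-representation finite algebra is twisted fractionally Calabi--Yau by \cite[Theorem 1.1]{HI11}.
By \cite[Theorems 1.3 and 1.4]{CDIM}, the trivial extension of $\Lambda$ is periodic (respectively twisted periodic) if and only if $\Lambda$ has finite global dimension and is fractionally (respectively twisted fractionally) Calabi--Yau.
Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

\section{Examples}
We begin with tensor products. Let $A_1,\dots,A_r$ be connected algebras over a perfect field of positive characteristic, where $A_i$ is $d_i$-representation finite and $d_i\le2$.
Their tensor product $\Lambda$ is usually not $(\sum d_i)$-representation finite \cite{HI11}, although it is $(\sum d_i)$-complete when the factors are acyclic \cite{Pas19}.
By Theorem \ref{thm:main} each $A_i$ is fractionally Calabi--Yau. Since $D\Lambda=DA_1\otimes_k\dots\otimes_kDA_r$, so is $\Lambda$.
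Thus the trivial extension of $\Lambda$ is periodic, although $\Lambda$ can have arbitrarily large global dimension.

The jump in Lemma \ref{lem:isolated} is already visible for the Kronecker algebra. Let $g_q$ multiply one of the two arrows by $q$.
The groups $\HH^*(A,A_{g_q})$ are computed by a linear map $k^2\to k^4$, which has rank $1$ for $q=1$ and rank $2$ otherwise. So $h(g_1)=4$, and $h(g_q)=2$ for $q\ne1$.
The Kronecker algebra is not twisted fractionally Calabi--Yau, so there is no map $F$ which moves this jump.

Some bound on the global dimension is needed in Theorem \ref{thm:main}. The self-injective algebra $k\langle x,y\rangle/(x^2,y^2,xy+qyx)$ satisfies \eqref{eq:cy} with $l=1$ and $m=0$.
Its twist is the Nakayama automorphism, which has eigenvalues $q$ and $q^{-1}$ on the span of $x$ and $y$. It has infinite order in $\on{Out}A$ when $q$ is transcendental over $\Fp$.

Finally, we show why our proof does not settle characteristic zero. Suppose that $T=\mathbb G_m$ and $t=2^l$. For every odd prime $p=cl+1$ we get
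\[
F(1)=2^{-(p-1)}=1\quad\text{in }\Fp.
\]
So the jump at $1$ is fixed by $F$ for all these primes, and Proposition \ref{prop:frob} gives no contradiction.
We do not know whether an algebra with such a twist exists.

\begin{thebibliography}{KMN23}

\bibitem[CKP12]{CKP12}
F.~Campana, V.~Koziarz, and M.~P\u aun.
Numerical character of the effectivity of adjoint line bundles.
{\em Ann. Inst. Fourier}, 62:107--119, 2012.

\bibitem[CDIM]{CDIM}
A.~Chan, E.~Darp\"o, O.~Iyama, and R.~Marczinzik.
Periodic trivial extension algebras and fractionally Calabi--Yau algebras.
arXiv:2012.11927.

\bibitem[CIM26]{CIM26}
A.~Chan, O.~Iyama, and R.~Marczinzik.
Fractionally Calabi--Yau algebras and cluster tilting.
arXiv:2604.19582, 2026.

\bibitem[Eno26]{Eno26}
H.~Enomoto.
A counterexample to the periodicity conjecture for finite-dimensional algebras.
arXiv:2609.09732, 2026.

\bibitem[Gra23]{Gra23}
J.~Grant.
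Serre functors and graded categories.
{\em Algebr. Represent. Theory}, 26, 2023.

\bibitem[HI11a]{HI11}
M.~Herschend and O.~Iyama.
$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras.
{\em Bull. Lond. Math. Soc.}, 43:449--466, 2011.

\bibitem[HI11b]{HI11b}
M.~Herschend and O.~Iyama.
Selfinjective quivers with potential and 2-representation-finite algebras.
{\em Compos. Math.}, 147:1885--1920, 2011.

\bibitem[HM97]{HM97}
L.~Hesselholt and I.~Madsen.
On the $K$-theory of finite algebras over Witt vectors of perfect fields.
{\em Topology}, 36:29--101, 1997.

\bibitem[Iya11]{Iya11}
O.~Iyama.
Cluster tilting for higher Auslander algebras.
{\em Adv. Math.}, 226:1--61, 2011.

\bibitem[IO11]{IO11}
O.~Iyama and S.~Oppermann.
$n$-representation-finite algebras and $n$-APR tilting.
{\em Trans. Amer. Math. Soc.}, 363:6575--6614, 2011.

\bibitem[Kal17]{Kal17}
D.~Kaledin.
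Spectral sequences for cyclic homology.
In {\em Algebra, geometry, and physics in the 21st century}, Progr. Math. 324. Birkh\"auser, 2017.

\bibitem[KMN23]{KMN23}
A.~Krause, J.~McCandless, and T.~Nikolaus.
Polygonic spectra and TR with coefficients.
arXiv:2302.07686, 2023.

\bibitem[Len69]{Len69}
H.~Lenzing.
Nilpotente Elemente in Ringen von endlicher globaler Dimension.
{\em Math. Z.}, 108:313--324, 1969.

\bibitem[LT16]{LT16}
R.~Lipshitz and D.~Treumann.
Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double branched covers.
{\em J. Eur. Math. Soc.}, 18:281--325, 2016.

\bibitem[Mat20]{Mat20}
A.~Mathew.
Kaledin's degeneration theorem and topological Hochschild homology.
{\em Geom. Topol.}, 24:2675--2708, 2020.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze.
On topological cyclic homology.
{\em Acta Math.}, 221:203--409, 2018.

\bibitem[Pas19]{Pas19}
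A.~Pasquali.
Tensor products of $n$-complete algebras.
{\em J. Pure Appl. Algebra}, 223:3537--3553, 2019.

\bibitem[PR04]{PR04}
R.~Pink and D.~Roessler.
A conjecture of Beauville and Catanese revisited.
{\em Math. Ann.}, 330:293--308, 2004.

\bibitem[Tom25]{Tom25}
R.~Tomonaga.
On silting mutations preserving global dimension.
arXiv:2510.26206.

\end{thebibliography}

\end{document}
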